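\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\simplex}{\mathcal{S}^{d-1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The ergodic theorem for the Wonham filter by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Chigansky's ergodic theorem for the pair formed by a finite Markov chain and its
filter under white noise observations. It rests on one elementary inequality: the semigroup of the filter
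contracts the oscillation of convex functions. The proof needs no stability theorem, no estimate for products of random matrices,
no coupling and no general ergodic theorem. Exponential stability of the filter is recovered as a by-product.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=(X_t)_{t\ge 0}$ be a Markov chain on $\s=\{a_1,\dots,a_d\}$, $d\ge 2$, with generator $\Lambda$ and initial law $\nu$.
Suppose that this {\em signal} is seen only through the {\em observations}
\begin{equation}\label{Y}
Y_t=\int_0^t h(X_s)ds+\sigma B_t,
\end{equation}
where $h:\s\to\Real$ is arbitrary, $\sigma>0$, and the Brownian motion $B$ is independent of $X$.
The conditional law $\pi_t$ of $X_t$ given $\F^Y_t=\sigma\{Y_s,s\le t\}$ is a random point of the simplex $\simplex$ of
probability vectors in $\Real^d$. It solves the Wonham equation \cite{W}
\begin{equation}\label{W}
d\pi_t=\Lambda^*\pi_tdt+\sigma^{-2}\big(\diag(\pi_t)-\pi_t\pi_t^*\big)h\big(dY_t-h^*\pi_tdt\big),\quad \pi_0=\nu,
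\end{equation}
in which $h$ is read as a column vector and $*$ is transposition. Below, $e_1,\dots,e_d$ are the vertices of $\simplex$,
$|\cdot|$ and $\|\cdot\|$ are the $\ell_1$ and Euclidean norms, and $\osc f=\max f-\min f$.

The chain is {\em ergodic} if the law of $X_t$ converges to a limit which has positive entries and does not depend on $\nu$.
Such a chain is irreducible, so all entries of $e^{\Lambda}$ are positive \cite[Theorem 3.2.1]{Nor}.
The question whether the filter inherits ergodicity from the signal was taken up for general signals by H.~Kunita \cite{Ku},
whose argument was later found to have a gap \cite{BCL}. For the model \eqref{Y}, P.~Chigansky proved the following.

\begin{thm}[{\cite[Theorem 1.1]{Ch}}]\label{main}
If $X$ is ergodic, the pair $(X,\pi)$ is a Markov--Feller process with exactly one invariant probability measure $\M$.
Let $\M_\pi$ be its marginal on $\simplex$. For every $\nu$ and every continuous $g:\s\times\simplex\to\Real$, almost surely,
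\begin{multline}\label{lln}
\lim_{t\to\infty}\frac1t\int_0^t g(X_s,\pi_s)ds=\int_{\s\times\simplex} g\,d\M\\
=\int_{\simplex}\sum_{i=1}^d u_ig(a_i,u)\M_\pi(du)=\lim_{t\to\infty}\E g(X_t,\pi_t).
\end{multline}
\end{thm}

The proof in \cite{Ch} starts from the stability theorem \cite[Theorem 4.1]{BCL}, which is obtained, following \cite{AZ}, by applying
Birkhoff's contraction inequality for the Hilbert metric to a stationary product of random matrices.
It then uses a uniqueness theorem from \cite{BK}, the pointwise ergodic theorem for a stationary version of the pair, and a coupling with
that version. Stability is also available from R.~van Handel's general theorem \cite{vH}, which rests on the theory of
Markov chains in random environments. In discrete time, ergodicity of the filter has been derived from products of random
matrices \cite{Kai,LM} (with a geometric rate in \cite{LM}), from the ergodic theory of Markov chains on topological spaces
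\cite{KR,DY}, and from its equivalence with stability \cite{CvH}.

The proof below replaces these tools by one observation. The transition operator of the filter preserves convexity, and
in unit time the filter enters the interior of the simplex. There a convex function falls short of its maximum by a definite
fraction of its oscillation. Hence the oscillation decays geometrically. Applied to $\|u\|^2$, this shows that the filter forgets its initial condition;
applied to other convex polynomials, it gives convergence in law. A variance estimate then yields the law of large numbers.

The ingredients have a history. Preservation of convexity goes back to K.~\AA str\"om \cite{As} and Kunita \cite{Ku}.
The use of convex functions to compare the filter with one that knows $X_0$ is Kunita's idea, and his approach is the closest to ours.
Shrinking the gap between a maximum and a minimum is Markov's classical argument for finite chains (see \cite[Chapter V]{Doob}).
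In average cost control of partially observed chains, convexity has been combined with reachability conditions, including accessibility of the interior of the simplex,
to bound relative value functions \cite{Pl,HCA}. What we add is the strict contraction in Lemma \ref{contr} and the derivation of
the whole theorem from it; we have not found this argument in the literature.

Section \ref{sec-proof} contains the proof. Section \ref{sec-stab}, which is not needed for it, recovers the stability theorem of \cite{BCL}.

\section{The proof of Theorem \ref{main}}\label{sec-proof}

For $u\in\simplex$, let $\P_u$ be the law of $(X,Y)$ when $X_0$ has law $u$, and put $\P_i=\P_{e_i}$, so that $\P_u=\sum_iu_i\P_i$.
Let $\pi^u$ be the solution of \eqref{W} started from $u$, whatever the law of $X_0$.

From filtering theory we take only the Bayes formula (see \cite{W} or \cite[Chapter 3]{BC}). It states that
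\begin{equation}\label{bayes}
\pi^u_t=\frac{U_tu}{|U_tu|},\qquad\text{and}\qquad \pi^u_t(j)=\P_u(X_t=a_j|\F^Y_t)\quad \P_u\text{-a.s.},
\end{equation}
where $U_t$ is the matrix with entries
$$
U_t(j,i)=\E'_i\,\one{X'_t=a_j}\exp\Big(\frac1{\sigma^2}\int_0^th(X'_s)dY_s-\frac1{2\sigma^2}\int_0^th^2(X'_s)ds\Big).
$$
Here $\E'_i$ averages over an auxiliary copy $X'$ of the chain, started at $a_i$, with the path of $Y$ held fixed.

By the Markov property of $X'$, the vector $\pi^u_{s+t}$ is obtained by running the filter for time $t$ from $\pi^u_s$ with the observations
$Y_{s+\cdot}-Y_s$. Given the past up to time $s$, the pair $(X_{s+\cdot},Y_{s+\cdot}-Y_s)$ has law $\P_i$ on $\{X_s=a_i\}$.
Hence $(X,\pi^u)$ is Markov, with the semigroup
$$
T_tg(a_i,u)=\E_i\,g(X_t,\pi^u_t),
$$
which is Feller because $\pi^u_t$ is continuous in $u$. Put
$$
\hat g(u)=\sum_iu_ig(a_i,u),\qquad S_tf(u)=\E_uf(\pi^u_t).
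$$
Conditioning on $\F^Y_t$ gives
\begin{equation}\label{hat}
\E_u\,g(X_t,\pi^u_t)=\E_u\,\hat g(\pi^u_t)=S_t\hat g(u).
\end{equation}
For $g=T_sf$, with $f$ a function on $\simplex$, this reads $S_{t+s}f=S_tS_sf$. Thus $S_t$ is a Markov semigroup on $C(\simplex)$, and
the intervals $[\min S_tf,\max S_tf]$ are nested as $t$ grows.

Since all entries of $e^\Lambda$ are positive, so are all entries of $U_1$. Therefore
\begin{equation}\label{pos}
\min_j\pi^u_1(j)>0\quad\text{for all } u\in\simplex,
\end{equation}
whatever the law of $X_0$. By continuity and compactness,
\begin{equation}\label{delta}
\delta:=\min_{u\in\simplex}\E_u\min_j\pi^u_1(j)>0.
\end{equation}
Note that $\delta\le 1/d<1$, and write $\eps_t=(1-\delta)^{\lfloor t\rfloor}$.

\begin{lem}\label{contr}
If $f\in C(\simplex)$ is convex, then $S_tf$ is convex and
$$
\osc S_tf\le \eps_t\osc f .
$$
\end{lem}

\begin{proof}
Let $\theta$ be a random point of $\simplex$ with finitely many values and mean $u$, and given $\theta$ let $(X,Y)$ have law $\P_\theta$.
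Then $(X,Y)$ has law $\P_u$, while $\pi^\theta_t$ is the conditional law of $X_t$ given $\theta$ and $\F^Y_t$. By the tower property,
\begin{equation}\label{tower}
\pi^u_t=\E(\pi^\theta_t|\F^Y_t).
\end{equation}
Jensen's inequality gives $S_tf(u)\le\E f(\pi^\theta_t)=\E S_tf(\theta)$, so $S_tf$ is convex.

Let $M$ be the maximum of $f$, and let $m=f(v)$ be its minimum. For $w\in\simplex$ and $\alpha=\min_jw_j$, the vector $w-\alpha v$ has nonnegative
entries. Hence $w=\alpha v+(1-\alpha)w'$ for some $w'\in\simplex$, and by convexity
$$
m\le f(w)\le M-(M-m)\min_jw_j .
$$
Substituting $w=\pi^u_1$ and applying $\E_u$, we get $m\le S_1f\le M-\delta(M-m)$. Thus $\osc S_1f\le(1-\delta)\osc f$. As $S_1f$ is again convex,
this can be iterated, and $\osc S_tf\le\osc S_{\lfloor t\rfloor}f\le\eps_t\osc f$.
\end{proof}

Call $g$ a {\em polynomial} if each $g(a_i,\cdot)$ is one. Such functions are dense in $C(\s\times\simplex)$ by the Weierstrass theorem.

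\begin{lem}\label{mix}
For every polynomial $g$ there are constants $c(g)$ and $C$ such that
$$
\sum_iu_i\big|T_tg(a_i,u)-c(g)\big|\le C\sqrt{\eps_t},\qquad u\in\simplex,\ t\ge0.
$$
\end{lem}

\begin{proof}
Let $q(u)=\|u\|^2$. For large $K$, the polynomial $\hat g=(\hat g+Kq)-Kq$ is a difference of two convex functions on $\simplex$, so
$\osc S_t\hat g\le C_1\eps_t$ by Lemma \ref{contr}. Let $c(g)$ be the common point of the nested intervals $[\min S_t\hat g,\max S_t\hat g]$.
By \eqref{hat} with $u=e_i$,
\begin{equation}\label{vertex}
\big|T_tg(a_i,e_i)-c(g)\big|=\big|S_t\hat g(e_i)-c(g)\big|\le C_1\eps_t .
\end{equation}

Now use \eqref{tower} with $\theta$ equal to $e_i$ with probability $u_i$. Conditional expectation is an orthogonal projection, so
\begin{equation}\label{forget}
\begin{aligned}
\sum_iu_i\E_i\|\pi^{e_i}_t-\pi^u_t\|^2&=\E\|\pi^\theta_t\|^2-\E\|\pi^u_t\|^2\\
&=\sum_iu_iS_tq(e_i)-S_tq(u)\le\osc S_tq\le\eps_t,
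\end{aligned}
\end{equation}
again by Lemma \ref{contr}. If $L$ is a Lipschitz constant for all $g(a_i,\cdot)$ on $\simplex$, the Cauchy--Schwarz inequality gives
$$
\sum_iu_i\big|T_tg(a_i,u)-T_tg(a_i,e_i)\big|\le L\sqrt{\eps_t}.
$$
Together with \eqref{vertex}, this proves the claim with $C=C_1+L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\em The invariant measure.} Let $g$ be a polynomial. By Lemma \ref{mix}, $T_tg(a_i,u)\to c(g)$ whenever $u$ has positive entries.
By \eqref{pos} and bounded convergence,
$$
T_{t+1}g(a_i,u)=\E_i\,T_tg(X_1,\pi^u_1)\xrightarrow{t\to\infty}c(g)\quad\text{for all }(a_i,u).
$$
Since $T_t$ does not increase the supremum norm, it follows by density that $T_tg$ converges pointwise to a constant $c(g)$ for every continuous $g$.
The functional $c$ is linear and positive with $c(1)=1$, so $c(g)=\int g\,d\M$ for a probability measure $\M$.
This measure is invariant because $c(T_sg)=c(g)$. Any invariant probability measure $\M'$ satisfies
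$\int g\,d\M'=\int T_tg\,d\M'\to c(g)$, so $\M'=\M$.

Moreover, $\E_\nu g(X_t,\pi_t)=\sum_i\nu_iT_tg(a_i,\nu)\to\int g\,d\M$. The same statement for $\hat g$, combined with \eqref{hat}, shows that this limit
also equals $\int\hat g\,d\M_\pi$. This gives the last two equalities in \eqref{lln}.

{\em The law of large numbers.} After uniform approximation and subtraction of a constant, we may assume that $g$ is a polynomial with $c(g)=0$.
Put $\xi_t=g(X_t,\pi_t)$ and $A_t=t^{-1}\int_0^t\xi_sds$. The Markov property, \eqref{hat} for the function $|T_rg|$, and Lemma \ref{mix} give
\begin{align*}
|\E_\nu\,\xi_s\xi_{s+r}|&\le\|g\|_\infty\E_\nu\big|T_rg(X_s,\pi_s)\big|\\
&=\|g\|_\infty\E_\nu\sum_i\pi_s(i)\big|T_rg(a_i,\pi_s)\big|\le C\|g\|_\infty\sqrt{\eps_r}.
\end{align*}
The bound is integrable in $r$, so $\E_\nu A_t^2=O(1/t)$. Hence $\E_\nu\sum_nA_{n^2}^2<\infty$, and $A_{n^2}\to0$ almost surely.
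Finally, $|A_t|\le|A_{n^2}|+\|g\|_\infty(2n+1)/n^2$ for $n^2\le t\le(n+1)^2$, so $A_t\to0$ almost surely.
\end{proof}

\begin{rem}
The equalities \eqref{lln} hold from every initial state $(a_i,u)$ of the pair, so the filter need not be correctly initialized.
For the expectations this was shown above. The law of large numbers holds from $(a_i,u)$ when $u_i>0$, because $u_i\P_i\le\P_u$.
It extends to all states by \eqref{pos} and the Markov property at time $1$.
\end{rem}

\begin{rem}
Ergodicity of $X$ was used only to obtain \eqref{pos}, and this step also needs $\sigma>0$. In the noiseless counterexamples of \cite{Kai} and
\cite[Section 3]{BCL}, the filter stays on the boundary of the simplex, so that $\delta=0$.
\end{rem}

\section{Application to filter stability}\label{sec-stab}

\subsection{A brief survey}
By \cite[Theorem 4.1]{BCL}, two solutions of \eqref{W} driven by the same observations merge exponentially fast whenever $X$ is ergodic.
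The pathwise bounds of \cite[Theorem 4.3]{BCL} and \cite{CF} have explicit rates, but require all transition intensities to be positive.
For discrete time and a finite observation alphabet, a proof of stability by duality with optimal control was recently given in \cite{Me}.
In \cite{Ch} stability is the input to the ergodic theorem. Here it is a consequence of \eqref{forget}.

\subsection{A bound for the stability index}

\begin{cor}
If $X$ is ergodic and $\delta$ is given by \eqref{delta}, then for all $\nu,u,v\in\simplex$
\begin{equation}\label{index}
\varlimsup_{t\to\infty}\frac1t\log|\pi^u_t-\pi^v_t|\le\frac12\log(1-\delta)<0\qquad\P_\nu\text{-a.s.}
\end{equation}
\end{cor}

\begin{proof}
Suppose first that $u$ has positive entries, fix $i$, and put $\Delta_t=\pi^u_t-\pi^{e_i}_t$. After substitution of \eqref{Y}, the coefficients of \eqref{W}
are Lipschitz on $\simplex$, uniformly in the value of $X_t$. The inequalities of Doob and Gronwall, followed by \eqref{forget}, give
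$$
\E_i\sup_{n\le t\le n+1}\|\Delta_t\|^2\le C\,\E_i\|\Delta_n\|^2\le Cu_i^{-1}(1-\delta)^n,
$$
with $C$ independent of $n$. For each $\rho>1-\delta$, the series $\sum_n\rho^{-n}\sup_{n\le t\le n+1}\|\Delta_t\|^2$ therefore has finite mean, and converges $\P_i$-a.s.
Hence $\varlimsup_t t^{-1}\log|\Delta_t|\le\frac12\log(1-\delta)$, $\P_i$-a.s. By the triangle inequality, \eqref{index} holds under every $\P_i$ when both $u$ and $v$ have
positive entries. The general case follows from \eqref{pos} by conditioning on the past up to time $1$.
\end{proof}

\section{Conclusions}

Besides the Markov--Feller property, the proof of Theorem \ref{main} uses two features of the filter: it is a conditional distribution, and it enters the interior of the simplex.
The first makes its semigroup preserve convex functions, and the second makes the semigroup contract their oscillation.
Uniqueness of the invariant measure, convergence in law, the law of large numbers and exponential stability all follow from this one contraction.

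\end{document}
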